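\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\signa}{signature}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cB}{\mathscr{B}_0}
\newcommand{\cC}{\mathscr{C}_0}
\newcommand{\IV}{\ind_{V,0}}
\newcommand{\bil}{\langle\,,\rangle_l}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Index formulas for good vector fields on curves]
{A short proof of the index formulas for good vector fields on
complete intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

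\subjclass[2020]{Primary 32S65; Secondary 14B05, 58K45.}
\keywords{GSV index, vector field, curve singularity, mapping degree, signature.}

\begin{abstract}
A vector field on a complete intersection curve with isolated singularity is
called good if it deforms to the nearby fibres. Klehn expressed the GSV index
of such a field as the dimension of an algebra in the complex case, and as the
signature of a form on this algebra in the real case. We give one short proof
of both theorems. By unique factorization, a good vector field on the curve
$f=0$ is an analytic multiple $\gamma H$ of the Hamiltonian vector field of
$f$. The index, the algebra and the distinguished element in Klehn's theorems
are then the degree, the local algebra and the Jacobian determinant of the
single map germ $(\gamma,f)$. It also follows that the dimension formula holds
only for good vector fields.
\end{abstract}

\maketitle

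\section{Introduction}

\subsection{Classical formulas}
Let $\FF$ be $\RR$ or $\CC$, and let $\cO:=\FF\{z_1,\dots,z_n\}$ be the ring
of convergent power series. If an analytic germ
$g\colon(\FF^n,0)\to(\FF^n,0)$ has an isolated zero, we write $\ind_0(g)$ for
the degree of $g/\|g\|$ on a small sphere, $Q_g:=\cO/(g_1,\dots,g_n)$ for its
local algebra and $J_g$ for its Jacobian determinant. If $g(0)\neq0$, the same
definitions give $\ind_0(g)=0$ and $Q_g=0$. For a linear form $l$ on an
algebra we put $\langle a,b\rangle_l:=l(ab)$. The degree is computed by two
classical theorems.

\begin{thm}[\cite{agv,gh}]
\label{mult}
If $\FF=\CC$, then $\ind_0(g)=\dim_{\CC}Q_g$.
\end{thm}

\begin{thm}[Eisenbud--Levine, Khimshiashvili \cite{el,kh}]
\label{elk}
If $\FF=\RR$, $\dim_{\RR}Q_g<\infty$, and $l\colon Q_g\to\RR$ is linear with
$l(J_g)>0$, then $\ind_0(g)=\signa\bil$.
\end{thm}

\subsection{Klehn's generalization to curves}
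Let $n\geq2$, let $f=(f_1,\dots,f_{n-1})\colon(\FF^n,0)\to(\FF^{n-1},0)$ be
analytic, and put $V:=f^{-1}(0)$. We assume that $f$, complexified if
$\FF=\RR$, defines an isolated complete intersection singularity. Thus $df$
has rank $n-1$ at every complex zero $z\neq0$ of $f$ near the origin. Let
$X=\sum X_i\,\partial/\partial z_i$ be an analytic vector field tangent to
$V$, so that $Xf=Cf$ for a square matrix $C$ over $\cO$, and suppose that the
origin is an isolated zero of $X$ on the complex curve.

We recall the GSV index \cite{asv,gsv} in this situation. Let $B$ be a small
closed ball about $0$ and $K:=V\cap\partial B$ the link. The gradient
$\nabla f_k$ has the entries $\overline{\partial f_k/\partial z_i}$. In the
real case we orient $V\setminus\{0\}$ by the tangent vectors $v$ with
$\det(v,\nabla f_1,\dots,\nabla f_{n-1})>0$. In both cases $K$ has the
boundary orientation. For a continuous function
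$u\colon K\to\FF\setminus\{0\}$ let $w(u)$ be the degree of $u/|u|$. If
$\FF=\CC$, this is the sum of the winding numbers of $u$ along the circles of
$K$. If $\FF=\RR$, then $K$ consists of finitely many points $p$ with
orientations $e(p)=\pm1$, and
\[
w(u)=\sum_{p\in K,\ u(p)>0}e(p).
\]
The GSV index is the degree of the frame
$(X,\nabla f_1,\dots,\nabla f_{n-1})$ on $K$. For a curve the frame takes its
values in $GL_n(\FF)$, so its degree is that of its determinant:
\begin{equation}
\label{defind}
\IV(X)=w\bigl(\det(X,\nabla f_1,\dots,\nabla f_{n-1})\bigr).
\end{equation}
In the real case the points of $K$ correspond to the ends of the oriented
intervals of a nearby smooth fibre in $B$. Hence $\sum e(p)=0$ and
$w(u)=\frac12\sum e(p)\sign u(p)$. So \eqref{defind} is half the difference
between the numbers of points of $K$ at which $X$ points outwards and inwards.
This is the Poincar\'e--Hopf index sum on the smooth fibre, as in \cite{kl}.

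\begin{defn}[\cite{kl}]
The field $X$ is \emph{good} if there are vector fields $X_t(z)$, analytic in
$(z,t)$ near the origin of $\FF^n\times\FF^{n-1}$, which equal $X$ for $t=0$
and are tangent to $f^{-1}(t)$ for each $t$.
\end{defn}

As in \cite{kl}, we use any coordinates for which $(f_1,\dots,f_{n-1},X_1)$ is
a regular sequence. Generic linear coordinates have this property. We put
\[
DF:=\det\frac{\partial(f_1,\dots,f_{n-1})}{\partial(z_2,\dots,z_n)},\qquad
\cB:=\cO/(f,X_1),\qquad \cC:=\cB/\ann_{\cB}(DF).
\]
Both algebras have finite dimension. Finally we put
\[
c_1:=\dv X-\tr C,
\]
which is the coefficient of $s$ in $\det(1+s\,DX)/\det(1+s\,C)$, where $DX$ is
the Jacobian matrix of $X$. We shall prove the two main theorems of \cite{kl}.

\begin{thm}[Klehn]
\label{main1}
If $\FF=\CC$ and $X$ is good, then
\[
\IV(X)=\dim_{\CC}\cC.
\]
\end{thm}

\begin{thm}[Klehn]
\label{main2}
If $\FF=\RR$, $X$ is good, and $l\colon\cC\to\RR$ is linear with $l(c_1)>0$,
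then
\[
\IV(X)=\signa\bil.
\]
\end{thm}

We construct a germ $g$ with $\IV(X)=\ind_0(g)$, $\cC=Q_g$ and $c_1=J_g$ in
$Q_g$. For plane curves this germ already occurs in \cite[\S5.2]{kl}; see
Section~\ref{relations}. Besides Theorems \ref{mult} and \ref{elk}, which are
also used in \cite{kl}, the tools are Sard's theorem, unique factorization in
$\cO$ and the argument principle.

\section{Degrees on the link}
In this section and the next, $\FF$ is either field. The \emph{Hamiltonian
vector field} $H=\sum H_i\,\partial/\partial z_i$ of $f$ is defined by
\[
H(h):=J_{(h,f)}=
\det\frac{\partial(h,f_1,\dots,f_{n-1})}{\partial(z_1,\dots,z_n)},
\qquad h\in\cO.
\]
Its components are the signed maximal minors of $df$, and $H_1=DF$. It
vanishes at the critical points of $f$ and spans $\ker df$ at all other
points. Moreover $\dv H=0$, because the contraction of
$dz_1\wedge\dots\wedge dz_n$ with $H$ is the closed form
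$df_1\wedge\dots\wedge df_{n-1}$.

On $V\setminus\{0\}$ we have $X=uH$ with a nowhere vanishing function $u$.
Expansion along the first column gives
$\det(X,\nabla f_1,\dots,\nabla f_{n-1})=\sum X_i\overline{H_i}=u\|H\|^2$.
Therefore
\begin{equation}
\label{indw}
\IV(X)=w(u).
\end{equation}
The same expansion shows that $H$ is positively oriented on the real curve.

\begin{lemma}
\label{degree}
If $h\in\cO$ has no zero on $V\setminus\{0\}$, then $w(h)=\ind_0(h,f)$.
\end{lemma}

\begin{proof}
If $h(0)\neq0$, both sides vanish. Let $h(0)=0$. Choose a regular value
$\varepsilon$ of $h$ on $V\setminus\{0\}$ with
$0<|\varepsilon|<\min_{\partial B}\|(h,f)\|$, and with $\varepsilon>0$ if
$\FF=\RR$. Since $J_{(h,f)}=H(h)$, the point $(\varepsilon,0)$ is a regular
value of $(h,f)$. So $\ind_0(h,f)$ is the number of zeros of $h-\varepsilon$
on $V\cap B$, counted with the sign of $H(h)$ in the real case. Note that
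$|h|>|\varepsilon|$ on $K$.

If $\FF=\CC$, we parametrize each branch of $V\cap B$ by a disc. By the
argument principle the number of zeros is $w(h-\varepsilon)=w(h)$.

If $\FF=\RR$, then $(V\cap B)\setminus\{0\}$ consists of disjoint arcs, one
running from $0$ to each $p\in K$. On this arc $e(p)H$ points towards $p$. The
function $h-\varepsilon$ starts negative, has simple zeros, and ends with the
sign of $h(p)$. So the arc contributes $e(p)$ if $h(p)>0$, and $0$ otherwise.
The total is $w(h)$.
\end{proof}

\section{The structure of good vector fields}

\subsection{Division by the Hamiltonian vector field}

\begin{lemma}
\label{coprime}
The germs $H_1,\dots,H_n$ have no common non-unit factor in $\cO$.
\end{lemma}

\begin{proof}
A real common factor is also a complex one, so let $\FF=\CC$. Suppose that $b$
divides every $H_i$ and that $b(0)=0$. Then all zeros of $b$ are critical
points of $f$. In particular $b$ has no zero on $V\setminus\{0\}$, so $(b,f)$
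has an isolated zero. Its degree is positive by Theorem \ref{mult}, so it
takes every small value $(0,t)$. Thus every small $t\in\CC^{n-1}$ is a
critical value of $f$, contrary to Sard's theorem.
\end{proof}

\begin{prop}
\label{normal}
The field $X$ is good if and only if there are $\gamma\in\cO$ and analytic
vector fields $Y_1,\dots,Y_{n-1}$ such that
\begin{equation}
\label{nf}
X=\gamma H+\sum_k f_kY_k.
\end{equation}
\end{prop}

\begin{proof}
Let $X$ be good. We substitute $t=f(z)$ in the deformation and put
\[
Z(z):=X_{f(z)}(z).
\]
Then $Z\equiv X$ modulo $(f)$. At a regular point $z$ of $f$ the vector $Z(z)$
is tangent to the fibre through $z$, so it is proportional to $H(z)$. At the
other points $H$ vanishes. Hence $Z_iH_j=Z_jH_i$ for all $i,j$. Fix $j$ with
$H_j\neq0$ and write $Z_j/H_j=a/b$ in lowest terms in the factorial ring
$\cO$. Then $bZ_i=aH_i$, so $b$ divides every $H_i$. By Lemma \ref{coprime},
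$b$ is a unit. Thus $Z=\gamma H$ with $\gamma:=a/b\in\cO$, which gives
\eqref{nf}.

Conversely, if \eqref{nf} holds, then $X_t:=\gamma H+\sum_k(f_k-t_k)Y_k$ is
tangent to $f^{-1}(t)$.
\end{proof}

\subsection{The index, the algebra $\cC$ and the class of $c_1$}

\begin{prop}
\label{ident}
Let $X$ be good, take $\gamma$ as in \eqref{nf}, and put
$g:=(\gamma,f_1,\dots,f_{n-1})$. Then
\begin{itemize}
\item[(i)] $\IV(X)=\ind_0(g)$;
\item[(ii)] $\cC=Q_g$ as quotients of $\cO$;
\item[(iii)] $c_1\equiv J_g$ modulo $(f)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) On $V$ we have $X=\gamma H$. Apply \eqref{indw} and Lemma \ref{degree}.

(ii) In $A:=\cO/(f)$ we have $X_1=\gamma\,DF$. Since $X_1$ is not a zero
divisor of $A$, neither is $DF$. So for $h\in A$
\[
h\,DF\in X_1A\iff h\,DF\in\gamma\,DF\,A\iff h\in\gamma A.
\]
This says that the kernel of the surjection $A\to\cC$ is $\gamma A$.

(iii) From \eqref{nf} and $H(f_j)=0$ we get
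$\sum_kC_{jk}f_k=X(f_j)=\sum_kY_k(f_j)f_k$. The coefficients of a relation
among the members of a regular sequence lie in the ideal they generate.
Hence $C_{jk}\equiv Y_k(f_j)$ modulo $(f)$. Taking the divergence of
\eqref{nf} and using $\dv H=0$, we obtain, modulo $(f)$,
\[
\dv X\equiv H(\gamma)+\sum_kY_k(f_k)\equiv J_g+\tr C.\qedhere
\]
\end{proof}

\section{The dimension formula for the complex index}
In this section $\FF=\CC$.

\subsection{Proof of Theorem \ref{main1}}
Proposition \ref{ident} (i), (ii) and Theorem \ref{mult} give
$\IV(X)=\ind_0(g)=\dim_{\CC}Q_g=\dim_{\CC}\cC$.\qed

\subsection{An example and a converse}
In \cite[\S4.4]{kl} the index of
\[
X=z^m(x-y)\Bigl(x\frac{\partial}{\partial x}+y\frac{\partial}{\partial y}
+z\frac{\partial}{\partial z}\Bigr),\qquad m\geq1,
\]
on the curve given by $f=(x^2+y^2+z^2,\,xy)$ is left to computer algebra. Here
$z$ serves as the first coordinate. One finds
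\[
H=-2xz\frac{\partial}{\partial x}+2yz\frac{\partial}{\partial y}
+2(x^2-y^2)\frac{\partial}{\partial z},\qquad
\gamma=-\tfrac12z^{m-1}(x+y).
\]
The components of $g$ are homogeneous of degrees $m,2,2$, so the index is $4m$
by B\'ezout's theorem.

The next result is not needed for the main theorems. It shows that the
hypothesis of Theorem \ref{main1} cannot be weakened.

\begin{prop}
\label{converse}
Whether or not $X$ is good, one has $\IV(X)\leq\dim_{\CC}\cC$. Equality holds
if and only if $X$ is good.
\end{prop}

\begin{proof}
Let $A=\cO/(f)$, and write $X=uH$ on $V\setminus\{0\}$. There $X_1=u\,DF$ has
no zero, so $DF$ has none. By \eqref{indw}, Lemma \ref{degree} and Theorem
\ref{mult},
\begin{equation}
\label{diff}
\IV(X)=w(X_1)-w(DF)=\dim_{\CC}A/(X_1)-\dim_{\CC}A/(DF).
\end{equation}
On the other hand $\cC\cong DF\cdot\cB$ has dimension
$\dim_{\CC}A/(X_1)-\dim_{\CC}A/(X_1,DF)$. This proves the inequality. If
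equality holds, then $X_1=\gamma\,DF$ in $A$ for some $\gamma\in\cO$. So
$u=\gamma$, and $X-\gamma H$ vanishes on $V$. A complete intersection curve
with isolated singularity is reduced, so \eqref{nf} holds and $X$ is good. The
other implication is Theorem \ref{main1}.
\end{proof}

\section{The signature formula for the real index}
In this section $\FF=\RR$.

\subsection{Proof of Theorem \ref{main2}}
By Proposition \ref{ident} (ii) and (iii), the algebra $Q_g=\cC$ has finite
dimension and $l(J_g)=l(c_1)>0$. In particular $Q_g\neq0$, so $g(0)=0$.
Proposition \ref{ident} (i) and Theorem \ref{elk} now give
$\IV(X)=\ind_0(g)=\signa\bil$.\qed

\medskip
For example, let $f=x^2-y^2$ and
$X=x^3\,\partial/\partial x+x^2y\,\partial/\partial y$. Then
$X=-\frac12xy\,H+fx\,\partial/\partial x$. The algebra
$\cC=\RR\{x,y\}/(xy,x^2-y^2)$ has the basis $1,x,y,x^2$, and $c_1=2x^2$. If
$l$ is the coefficient of $x^2$, then $\bil$ is the sum of a hyperbolic plane
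and a positive definite plane. So the index is $2$, in agreement with the fact
that $X$ points outwards on all four half-branches.

\subsection{Relations to results of Klehn and others}
\label{relations}
The proof in \cite{kl} first treats smooth fibres by means of local duality
and the residue formula of Lehmann, Soares and Suwa \cite{lss}. After a
special choice of coordinates, depth computations and the Auslander--Buchsbaum
formula show that the algebras attached to the fields $X_t$ form a vector
bundle. The dimension and the signature are then carried along this bundle.
Propositions \ref{normal} and \ref{ident} replace all these steps.

The closest precedent for our argument is \cite[\S5.2]{kl}. After proving his
theorems, Klehn compares them for $n=2$ with a formula of G\'omez-Mont and
Marde\v{s}i\'c. For that purpose he derives, for plane curves, the normal form
\eqref{nf}, the equality $\cC=\cO/(\gamma,f)$, and a version of Proposition
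\ref{ident} (iii) multiplied by the cofactor $C$. What we add is that the
substitution $t=f(z)$ gives the normal form for every $n$, and that the normal
form proves both theorems.

The individual ingredients are known. The division $Z=\gamma H$ is an
elementary case of the de Rham--Saito lemma \cite{sa}. Counting real
half-branches by the degree of a map $(h,f)$, as in Lemma \ref{degree}, and
then applying Theorem \ref{elk} is the method of Aoki, Fukuda and Nishimura
\cite{afn}. It was developed further by Szafraniec \cite{sz} and by Montaldi
and van Straten \cite{ms}. Expressions like \eqref{diff} for the complex index
as a difference of orders are found in the work of Brunella \cite{br} on plane
curves and of Corr\^ea and Machado \cite{cm} in higher codimension.

Later index formulas cover complete intersections of any dimension and need no
deformation hypothesis, but they use more machinery. Graf von Bothmer, Ebeling
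and G\'omez-Mont \cite{beg} treat the complex case by the homological index
and spectral sequences. Hennings \cite{he} treats the real case by generalized
residue symbols in families, beginning with fields that are tangent to all
fibres of $f$, as $Z$ is. Our argument is confined to curves, since it uses
that $\ker df$ is generically a line.

\end{document}
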